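\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Rational Mistrust by Fatou's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Someone who has time for only one opinion, and cannot tell good sources from bad, may do best to seek an opinion near her own. Martinez and Tenev prove this for a Bayesian agent whose bad sources are sufficiently noisy. I give a short, self-contained proof of both parts of their theorem. The density of the report heard in an echo chamber converges pointwise, in two steps, to that of an accurate report. A bonus that depends only on the state makes the agent's payoff nonnegative, and Fatou's lemma then turns these pointwise limits into the required comparison of utilities. The argument needs no bound on the censored density and extends beyond quadratic loss.
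\end{abstract}

\section{Introduction}

Refusing to hear opposing views looks like a poor way to learn. Yet attention is scarce, and a surprising report may say more about its source than about the world. \citet{mt} show that the second consideration can prevail. Their agent wants to match her action to a real-valued state. She picks a window around her prior mean and hears one report drawn from those inside it, without learning whether its source is of high or low quality. Their main theorem (their Proposition 2) says that some finite window strictly beats unrestricted sampling if low types are noisy enough, or if the prior and the high types are precise enough.

The intuition is brief: a suitable window keeps nearly all good reports and nearly no bad ones. The proof takes several pages. The difficulty is that censoring divides the density of reports by the probability of the window, which can be tiny in remote states, where losses are also largest. Martinez and Tenev control this with second-moment tail estimates for the state and the report, a cutoff built from those estimates, a bound on the posterior mean inside the cutoff, and three applications of dominated convergence to a ratio of integrals and its parts.

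This paper avoids those estimates. The theorem needs only a lower bound on the value of censoring, and Fatou's lemma gives lower bounds from pointwise convergence alone, provided the payoff is nonnegative. Quadratic utility has the wrong sign. But if the agent's actions are bounded, she can be paid a bonus, depending only on the state, that covers any loss she might incur. The bonus has the same expectation however she samples, so it affects no comparison (Lemma \ref{lem:fatou}). It remains only to read two pointwise limits off the formula for the censored density.

The results are as follows. Proposition \ref{prop:main} is the theorem of Martinez and Tenev, with both parts and no added hypotheses. Its proof uses only Lemma \ref{lem:fatou}, and it applies to other loss functions as well (Corollary \ref{cor:general}). A separate argument shows that a best radius exists, and that one hypothesis of the second part is redundant (Corollary \ref{cor:exists}).

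Section \ref{sec:lit} identifies what is borrowed from earlier work, Section \ref{sec:model} sets out the model, Section \ref{sec:results} states the results, and Section \ref{sec:conclusion} concludes. Complete proofs are in Appendix \ref{app:proofs}.

\section{Literature review}\label{sec:lit}

A rational preference for like-minded advice appears in \citet{calvert} and \citet{suen}, where advice is coarse and a source biased toward one's prior can be the most useful one. In \citet{gs}, a consumer who is unsure of a source's quality treats agreement with her prior as evidence of accuracy. \citet{dos} ask when a different form of selection, keeping the highest of several observations, raises the value of a sample.

The closest work is \citet{mt}, whose proof is the only one of their theorem that I know. The model and the theorem are theirs. So is the plan of comparing both sampling policies with an agent who hears only high types, including the upper bound on uncensored utility. They also use a bounded action rule with a quadratic envelope, and they deduce the second part from the first by rescaling. What I replace is the lower bound on censored utility, which makes up most of their proof. None of their lemmas is assumed.

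The replacement belongs to a literature on the continuity of the value of information. \citet{yl} show that an optimal expected cost is upper semicontinuous in the observation channel when costs are bounded. \citet{wv} show this for mean squared error with a bounded state, and \citet{dk} require only convergence in distribution and convergence of the state's second moment. Lemma \ref{lem:fatou} follows from the last result and the theorem of \citet{scheffe}, so I do not claim its statement as new. For pointwise limits of densities it has a direct proof of a few lines, given below. The device of adding an integrable function before applying Fatou's lemma comes from the textbook proof of dominated convergence.

\section{Model}\label{sec:model}

The model is that of \citet{mt}. The state $\omega\in\R$ has prior density $\mu_0$, with mean $\omega_0$ and variance $\sigma_0^2\in(0,\infty)$. An action $a\in\R$ yields utility $u(a|\omega)=-(a-\omega)^2$.

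Call $g(s|\omega)$ an \emph{experiment} if it is jointly measurable and is a probability density in the report $s$ for each $\omega$. Write $\E_g$ for expectation under the joint density $\mu_0(\omega)g(s|\omega)$. A \emph{rule} is a measurable map $a:\R\to\R$ from reports to actions, and the value of $g$ is
\[
U(g)\equiv\sup_{a(\cdot)}\E_g\big[u(a(s)|\omega)\big]\in[-\sigma_0^2,0].
\]
An experiment that does not depend on the state has value $-\sigma_0^2$.

A share $h\in(0,1)$ of sources are high types, who report according to an experiment $f_H$. The rest are low types, who report according to $f_L$. Both densities are positive, bounded and continuous, with finite variances $\sigma_H^2\le\sigma_L^2$ given the state. High types are unbiased: $f_H(\cdot|\omega)$ has mean $\omega$. The density $f_L$ belongs to a family indexed by $\sigma_L^2$ such that, as $\sigma_L^2\to\infty$,
\begin{align}
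\sup_{s\in I}f_L(s|\omega)&\to0\quad\text{for each state $\omega$ and bounded interval $I$},\label{eq:flat}\\
U(f_L)&\to-\sigma_0^2.\label{eq:useless}
\end{align}
Thus low-type reports spread out and become worthless.\footnote{Martinez and Tenev also assume that $f_H$ Blackwell dominates $f_L$ and that posterior means are bounded on each window. Neither assumption is needed here.}

Reports in the population have density $f\equiv hf_H+(1-h)f_L$. For $0<r<\infty$, let $W_r\equiv[\omega_0-r,\omega_0+r]$, and define the truncation of a positive experiment $g$ by
\begin{equation}\label{eq:T}
T_rg(s|\omega)\equiv\frac{g(s|\omega)\,\one\{s\in W_r\}}{\int_{W_r}g(t|\omega)\,dt}.
\end{equation}
An agent who censors to radius $r$ sees one draw from $T_rf$ and acts optimally, so her expected utility is $EU(r)=U(T_rf)$. Not censoring gives $EU(\infty)=U(f)$. Radius zero reveals nothing, so $EU(0)=-\sigma_0^2$.

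\section{Main results}\label{sec:results}

The one tool needed is that experiments approaching $g$ are eventually almost as valuable as $g$.

\begin{lemma}\label{lem:fatou}
If $g_n$ and $g$ are experiments and $g_n(s|\omega)\to g(s|\omega)$ for every $(s,\omega)$, then $\liminf_n U(g_n)\ge U(g)$.
\end{lemma}

No uniformity across states is required. This is why the small denominators in Eq.~\ref{eq:T} cause no trouble in proving the theorem.

\begin{prop}[Martinez and Tenev]\label{prop:main}
Fix $h\in(0,1)$, $\mu_0$ and $f_H$.
\begin{enumerate}
\item There are a finite radius $r$ and a threshold $\nu^\star>\sigma_H^2$ such that $EU(r)>EU(\infty)$ whenever $\sigma_L^2\ge\nu^\star$.
\item Let $\omega_0=0$, and fix a low-type density $f_L$ that depends only on $s-\omega$. Suppose that its scale family
\[
f_L^\nu(s|\omega)\equiv\nu^{-1}f_L(s/\nu\,|\,\omega/\nu),\qquad\nu\ge1,
\]
satisfies Eq.~\ref{eq:useless}. Then there is $\nu^{\star\star}<\infty$ such that, for every $\nu\ge\nu^{\star\star}$, an agent with prior $\nu\mu_0(\nu\omega)$, high-type density $\nu f_H(\nu s|\nu\omega)$ and low-type density $f_L$ strictly prefers some finite radius to not censoring.
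\end{enumerate}
\end{prop}

The proof follows the two pointwise limits
\begin{equation}\label{eq:limits}
T_rf\ \xrightarrow{\ \sigma_L^2\to\infty\ }\ T_rf_H\ \xrightarrow{\ r\to\infty\ }\ f_H.
\end{equation}
By Lemma \ref{lem:fatou}, a censoring agent can therefore secure nearly the whole gain from hearing a high type. An agent who does not censor secures, in the limit, at most a fraction $h$ of that gain. The second part is the first in different units.

The argument makes little use of the form of the loss or the regularity of the densities, so it proves somewhat more.

\begin{corollary}\label{cor:general}
Let $u\le0$ be any measurable utility such that, for each $M$, some $\mu_0$-integrable function $b_M$ satisfies $u(a|\omega)\ge-b_M(\omega)$ for all $|a|\le M$. Let $f_H$ be any positive experiment, and let the experiments $f_L$ satisfy Eq.~\ref{eq:flat} and $\limsup_{\sigma_L^2\to\infty}U(f_L)<U(f_H)$. Then some finite $r$ has $EU(r)>EU(\infty)$ for all sufficiently large $\sigma_L^2$.
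\end{corollary}

Return now to the model of Section \ref{sec:model}. Martinez and Tenev phrase the conclusion of the second part as the optimality of censoring, and what they prove is the strict preference stated above. One may also ask that a best radius exist, which they show for normal distributions (their Proposition 3). This holds in general.

\begin{corollary}\label{cor:exists}\leavevmode
\begin{enumerate}
\item $EU$ attains its maximum on $[0,\infty]$. Beyond the threshold in either part of Proposition \ref{prop:main}, every maximizer lies in $(0,\infty)$.
\item The family $f_L^\nu$ in Proposition \ref{prop:main}.2 satisfies Eq.~\ref{eq:useless} automatically.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The advantage of an echo chamber in this model comes from a cancellation. Once low types have dispersed, the share $h$ drops out of the censored density, while it continues to limit the value of uncensored sampling. Fatou's lemma carries this fact from densities to utilities. Like the original proof, the argument gives no numerical threshold. Obtaining one would require rates of convergence in Eqs.~\ref{eq:flat} and \ref{eq:useless}, which the model leaves unspecified.

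\section*{Appendix}
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{section}{0}

\section{Proofs and ancillary results}\label{app:proofs}

The first three proofs are the entire proof of the main theorem.

\begin{proof}[Proof of Lemma \ref{lem:fatou} (in Section \ref{sec:results})]
First take a rule with $|a|\le M$, and define the bonus $b(\omega)\equiv(M+|\omega|)^2$. Since $b(\omega)+u(a(s)|\omega)\ge0$, Fatou's lemma gives
\[
\liminf_n\iint(b+u)\,g_n\,\mu_0\,ds\,d\omega\ \ge\ \iint(b+u)\,g\,\mu_0\,ds\,d\omega.
\]
Experiments integrate to one in $s$, so the bonus adds the same finite amount $\int b\,\mu_0\,d\omega$ to each of these integrals. Subtracting it yields
\begin{equation}\label{eq:rule}
\liminf_nU(g_n)\ \ge\ \E_g\big[u(a(s)|\omega)\big].
\end{equation}
Now take any rule $a$. Replacing it by the bounded rule $a\one\{|a|\le M\}$ lowers its payoff under $g$ by at most $\E_g[\omega^2\one\{|a(s)|>M\}]$. This tends to zero as $M\to\infty$, because $\omega^2$ is integrable. So Eq.~\ref{eq:rule} holds for every rule, and taking the supremum proves the lemma.
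\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}.1 (in Section \ref{sec:results})]
Since $f_H$ is unbiased, the rule $\omega_0+\lambda(s-\omega_0)$ has expected loss $(1-\lambda)^2\sigma_0^2+\lambda^2\sigma_H^2$ under $f_H$, which is below $\sigma_0^2$ for small $\lambda>0$. Hence $U(f_H)>-\sigma_0^2$, and we can fix $c$ with
\[
hU(f_H)-(1-h)\sigma_0^2\ <\ c\ <\ U(f_H).
\]

\emph{Not censoring gives less than $c$.} The payoff of each rule is linear in the experiment, so $EU(\infty)\le hU(f_H)+(1-h)U(f_L)$. By Eq.~\ref{eq:useless}, this is below $c$ for all large $\sigma_L^2$.

\emph{Censoring gives more than $c$.} As $r\to\infty$, the indicator and the denominator in Eq.~\ref{eq:T} tend to one, so $T_rf_H\to f_H$ pointwise. By Lemma \ref{lem:fatou}, we can fix a finite $r$ with $U(T_rf_H)>c$. Now let $\sigma_L^2\to\infty$ along any sequence. In each state, Eq.~\ref{eq:flat} gives $f\to hf_H$ uniformly on $W_r$. The factor $h$ cancels in Eq.~\ref{eq:T}, so $T_rf\to T_rf_H$ pointwise. By Lemma \ref{lem:fatou} again, $EU(r)=U(T_rf)>c$ for all large $\sigma_L^2$.

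Any sufficiently large $\nu^\star>\sigma_H^2$ therefore has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}.2 (in Section \ref{sec:results})]
In the problem indexed by $\nu$, multiply the state, the report, the action and the radius by $\nu$. The same reports are admitted and every loss is multiplied by $\nu^2$, so the ranking of policies is unchanged. In the new units the prior is $\mu_0$, the high-type density is $f_H$, and the low-type density is $f_L^\nu$, with variance $\nu^2\sigma_L^2$. This family satisfies Eq.~\ref{eq:flat} because $f_L^\nu\le\nu^{-1}\sup f_L$, and it satisfies Eq.~\ref{eq:useless} by hypothesis. The first part applies as soon as $\nu^2\sigma_L^2\ge\nu^\star$.
\end{proof}

The rest of the appendix concerns the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:general} (in Section \ref{sec:results})]
The proof of Lemma \ref{lem:fatou} goes through with bonus $b_M$, and with the integrable function $-u(0|\omega)$ in place of $\omega^2$. In the proof of Proposition \ref{prop:main}.1, choose $c$ strictly between $hU(f_H)+(1-h)\limsup U(f_L)$ and $U(f_H)$. The two comparisons with $c$ follow as before.
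\end{proof}

Corollary \ref{cor:exists} needs a two-sided version of Lemma \ref{lem:fatou} for quadratic loss. This too is known. \citet{yl} prove continuity in total variation for bounded costs, and \citet[Lemma 4.4]{cai} treats squared error by clipping, as I do here.

\begin{lemma}\label{lem:cont}
Under the hypotheses of Lemma \ref{lem:fatou}, $U(g_n)\to U(g)$.
\end{lemma}

\begin{proof}
Let $U_M$ denote the value when actions are confined to $[-M,M]$. In each state, $d_n(\omega)\equiv\int|g_n-g|\,ds=2\int(g-g_n)^+ds$ tends to zero by dominated convergence. Since $d_n\le2$, dominated convergence also gives
\[
|U_M(g_n)-U_M(g)|\le\int(M+|\omega|)^2d_n(\omega)\,\mu_0(\omega)\,d\omega\to0.
\]
Let $[x]_M$ be the point of $[-M,M]$ nearest to $x$. This map is 1-Lipschitz, so $|[a]_M-\omega|\le|a-\omega|+|[\omega]_M-\omega|$. By Minkowski's inequality, every experiment $k$ satisfies
\[
0\le\sqrt{-U_M(k)}-\sqrt{-U(k)}\le\Big(\int([\omega]_M-\omega)^2\mu_0(\omega)\,d\omega\Big)^{1/2}.
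\]
The right side does not depend on $k$ and tends to zero as $M\to\infty$. Letting $n\to\infty$ and then $M\to\infty$ gives $\sqrt{-U(g_n)}\to\sqrt{-U(g)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exists} (in Section \ref{sec:results})]
An invertible affine relabeling of reports does not change the value of an experiment. For $0<r<\infty$, the relabeled report $t=(s-\omega_0)/r$ has density
\[
g_r(t|\omega)=\frac{f(\omega_0+rt|\omega)\,\one\{|t|\le1\}}{\int_{-1}^1f(\omega_0+rv|\omega)\,dv},
\]
so $EU(r)=U(g_r)$. This identity also holds at $r=0$, where $g_0$ is uniform in every state. Because $f$ is positive and continuous, $g_r(t|\omega)$ is continuous in $r\in[0,\infty)$. Moreover, $T_rf\to f$ pointwise as $r\to\infty$. By Lemma \ref{lem:cont}, $EU$ is continuous on the compact set $[0,\infty]$ and attains its maximum. If some $r$ has $EU(r)>EU(\infty)$, then neither endpoint is a maximizer, since $EU(\infty)\ge-\sigma_0^2=EU(0)$.

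For the second claim, write $f_L(s|\omega)=\phi(s-\omega)$. Under $f_L^\nu$, the relabeled report $t=s/\nu$ has density $\phi(t-\omega/\nu)$. By continuity this converges pointwise to $\phi(t)$, which does not depend on the state. Lemma \ref{lem:cont} gives $U(f_L^\nu)\to-\sigma_0^2$.
\end{proof}

\end{document}
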